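\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\bb}{\mathfrak b}

\begin{document}

\title{Covering locally compact, $\w_1$-compact spaces: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54D15, 54D45. Secondary 03E35, 54D20}

\begin{abstract}
A space with no uncountable closed discrete subspace is called
$\w_1$-compact. Nyikos and Zdomskyy proved, under suitable separation and
set-theoretic axioms, that a locally compact, $\w_1$-compact space is a
countable union of $\w$-bounded subspaces, and contains a copy of $\w_1$
unless it is Lindel\"of. We give a simpler proof, by way of a short proof
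of their theorem on spaces of weight $\aleph_1$.

The Balogh--Rudin theorem and the Dow--Tall theorem on MM(S)[S] are no
longer needed. The monotonically normal case is derived directly from the
P-Ideal Dichotomy, and the other two cases are obtained under weaker
hypotheses than before.
\end{abstract}

\maketitle

\section{Introduction}

A space is called {\it $\w_1$-compact} if it has no uncountable closed
discrete subspace. Lindel\"of spaces have this property. So do the
{\it $\sigma$-countably compact} spaces, which are those covered by
countably many countably compact subspaces. Among locally compact spaces
the first class lies inside the second, and one is led to ask:

\begin{ques}\label{q}
When must a locally compact, $\w_1$-compact space be $\sigma$-countably
compact?
\end{ques}

Nyikos has a ZFC counterexample of cardinality $\bb$
\cite[Example 1.4]{NZ}, and under $\clubsuit$ there is a monotonically
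normal one of cardinality $\aleph_1$. In the other direction, Nyikos and
Zdomskyy \cite{NZ} gave two positive answers. The first,
\cite[Theorem 2.7]{NZ}, restricts the weight and uses the P-Ideal
Dichotomy (PID). We state it with ``sequentially compact'' in place of
``countably compact.''

\begin{thm}\label{weight}
Suppose that PID holds and that $\bb,\mathfrak s>\aleph_1$. A locally
compact, $\w_1$-compact space of weight at most $\aleph_1$ is then a
countable union of sequentially compact subspaces.
\end{thm}

The second is their main theorem, \cite[Theorem 3.7]{NZ}. Recall that
{\it $\w$-bounded} means that countable subsets have compact closures.
The other terms are defined in Section \ref{T5}.

\begin{thm}\label{main}
Suppose that $X$ is locally compact and $\w_1$-compact, and that one of the
following is true.
\begin{enumerate}
\item[(i)] PID holds and $X$ is monotonically normal.
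\item[(ii)] PFA or PFA(S)[S] holds and $X$ is hereditarily $\w_1$-cwH.
\item[(iii)] PFA(S)[S] holds and $X$ is hereditarily normal.
\end{enumerate}
Then $X$ is a countable union of $\w$-bounded subspaces. Moreover, $X$
contains a copy of $\w_1$ unless it is Lindel\"of (equivalently,
$\sigma$-compact).
\end{thm}

This is somewhat stronger than the original, which asks for $\w_1$-scwH in
(ii) and for MM(S)[S] in (iii).
\medskip

The proof in \cite{NZ} combines a consequence of PID from \cite{EN} and a
theorem of Ostaszewski \cite{O} with four substantial results. We dispense
with three of them.
\begin{itemize}
\item The Balogh--Rudin characterization of paracompactness in
monotonically normal spaces \cite{BR} gives way to a pressing-down argument
on $\w_1$ (Lemma \ref{copy}).
\item The Dow--Tall theorem that locally compact normal spaces are
$\w_1$-cwH under MM(S)[S] \cite{DT3} depends on the saturation of the
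nonstationary ideal and on a strong Chang conjecture. We need only
separable spaces, for which one density argument in the Souslin tree is
enough (Lemma \ref{souslin}).
\item Nyikos's lemma on closures and boundaries of open Lindel\"of sets
\cite{N} depends on the nonexistence of compact S-spaces. Here a map into
$[0,1]^{\w_1}$ reduces the matter to Theorem \ref{weight} and the fourth
result (Lemma \ref{lind}).
\end{itemize}
The fourth result is the one that supplies copies of $\w_1$ under PFA and
PFA(S)[S]. We quote it as Theorem \ref{DT}, in the form that Dow and Tall
proved; \cite{NZ} uses its corollary for perfect preimages. It plays no
part in Theorem \ref{weight} or in case (i).
\medskip

Section \ref{A1} proves Theorem \ref{weight}, and Section \ref{T5} proves
Theorem \ref{main}. Section \ref{club} recalls why neither conclusion is
provable in ZFC. All spaces are Hausdorff, and $X+1=X\cup\{\infty\}$ is the
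one-point compactification of a locally compact space $X$.

\section{The weight $\aleph_1$ case}\label{A1}

\begin{defn}
Let $\mathcal I$ be an ideal of countable subsets of $X$ that contains the
finite sets. It is a {\it P-ideal} if, whenever $A_n\in\mathcal I$ for
$n\in\w$, some $A\in\mathcal I$ makes every $A_n\sm A$ finite. PID asserts
that every P-ideal satisfies one of the following:
\begin{enumerate}
\item[(A)] some uncountable subset of $X$ has all its countable subsets in
$\mathcal I$;
\item[(B)] $X$ is covered by countably many sets, none of which contains an
infinite member of $\mathcal I$.
\end{enumerate}
\end{defn}

As usual, $\bb$ and $\mathfrak s$ are the bounding and splitting numbers.
The first is used only through a standard diagonalization.

\begin{lemma}\label{diag}
Let $t$ be a point of character $<\bb$. Suppose that $t_n\to t$ and that
$t_n=\lim_k z^n_k$ for each $n$. Then there is $f\in\w^\w$ such that each
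neighborhood of $t$ contains $\{z^n_k:k\ge f(n)\}$ for all but finitely
many $n$.
\end{lemma}

\begin{proof}
Let $U$ range over an open base at $t$ of size $<\bb$. Choose
$f_U\in\w^\w$ so that $\{z^n_k:k\ge f_U(n)\}\subset U$ whenever $t_n\in U$,
and let $f$ eventually dominate every $f_U$.
\end{proof}

The next lemma, essentially due to Eisworth and Nyikos \cite{EN}, serves
both theorems.

\begin{lemma}\label{pid}
Assume PID. Let $X$ be a locally compact, $\w_1$-compact space in which
closures of countable sets have Lindel\"of number $<\bb$. Then
$X=\bigcup_{n\in\w}Y_n$, where no $Y_n$ contains a sequence converging to
$\infty$.
\end{lemma}

\begin{proof}
A subset of $X$ is closed discrete exactly when it meets each compact set
in a finite set. Let $\mathcal I$ be the ideal of countable closed discrete
sets. Its infinite members are the ranges of the sequences in $X$ that
converge to $\infty$.

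Given infinite $A_n\in\mathcal I$, let $Z$ be the closure of their union.
Since $Z$ is covered by fewer than $\bb$ relatively open sets with compact
closures, $\infty$ has character $<\bb$ in $Z+1$. Lemma \ref{diag}, with
$t_n=t=\infty$, gives cofinite sets $A_n'\subset A_n$ such that each compact
set meets only finitely many $A_n'$. Hence $\bigcup_nA'_n\in\mathcal I$, and
$\mathcal I$ is a P-ideal. A set as in (A) would be uncountable and closed
discrete, so (B) holds.
\end{proof}

As in \cite[Lemma 2.6]{NZ}, we enlarge each $Y_n$ by limits of sequences.
If we take all such limits and work in $X+1$, a second use of Lemma
\ref{diag} finishes the argument.

\begin{proof}[Proof of Theorem \ref{weight}]
The compact space $X+1$ has weight $\le\aleph_1<\mathfrak s$, so it is
sequentially compact \cite{Boo}. [Every sequence has a subsequence which is
eventually inside or eventually outside each basic open set, and this
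subsequence converges to any of its cluster points.]

Let $Y$ be one of the sets given by Lemma \ref{pid}, and let $Y'$ consist
of all limits in $X+1$ of sequences from $Y$. Then $Y\subset Y'\subset X$.
Any sequence in $Y'$ has a subsequence $\langle t_n\rangle$ converging to
some $t\in X+1$. Write $t_n=\lim_kz^n_k$ with $z^n_k\in Y$. Lemma \ref{diag}
gives $f$ with $z^n_{f(n)}\to t$, so $t\in Y'$. Thus $Y'$ is sequentially
compact.
\end{proof}

\begin{rem}
If $|X|=\aleph_1$, then $X+1$ has weight $\le\aleph_1$ and is sequentially
compact in ZFC \cite{F}, so the assumption on $\mathfrak s$ can be dropped.
In view of Nyikos's example, PID therefore makes $\bb>\aleph_1$ equivalent
to the $\sigma$-countable compactness of all locally compact,
$\w_1$-compact spaces of cardinality $\aleph_1$.
\end{rem}

\section{When hereditary normality gives an $\w$-bounded cover}\label{T5}

We begin with the terms used in Theorem \ref{main}, taking Borges's
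criterion \cite{Bor} as the definition of monotone normality.

\begin{defn}
A space has {\it countable spread} if its discrete subspaces are countable.
It is {\it $\w_1$-cwH} if the points of any closed discrete set of size
$\le\aleph_1$ have pairwise disjoint open neighborhoods, and
{\it $\w_1$-scwH} if these can be chosen to form a discrete family. It is
{\it monotonically normal} if one can choose open sets $h(x,U)\ni x$, for
$U$ open and $x\in U$, so that
\[
h(x,U)\cap h(y,V)\ne\emptyset\quad\Longrightarrow\quad
x\in V\ \text{ or }\ y\in U. \tag{M}
\]
\end{defn}

Monotone normality passes to subspaces. It implies $\w_1$-cwH, because if
$U_d\cap D=\{d\}$ for all $d\in D$, then the sets $h(d,U_d)$ are pairwise
disjoint.
\medskip

Let $S$ be a coherent Souslin tree; as usual, each node splits and has
extensions to all higher levels. PFA(S) is PFA restricted to posets that
keep $S$ Souslin. ``PFA(S)[S] holds'' means that the universe arises by
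forcing with $S$ over a model of PFA(S). Every MM(S)[S] model is of this
kind.

The axioms of Theorem \ref{weight} hold under both PFA and PFA(S)[S]. For
PID this is due to Todor\v{c}evi\'c; see \cite{T2} and
\cite[Section 4]{Ta}. As for the cardinals, PFA and PFA(S) both give
$\aleph_1<\mathfrak p\le\min\{\bb,\mathfrak s\}$. Since $S$ is ccc and adds
no reals, any set of $\aleph_1$ reals in the extension lies inside such a
set from the ground model. So $\bb$ and $\mathfrak s$ stay above
$\aleph_1$.

We quote one further consequence of these axioms.

\begin{thm}\label{DT}
Assume PFA or PFA(S)[S]. Let $Z$ be regular, sequentially compact and not
compact. Then
\begin{enumerate}
\item[(a)] $Z$ has an uncountable discrete subspace;
\item[(b)] if $Z$ is first countable, it contains a copy of $\w_1$.
\end{enumerate}
\end{thm}

For PFA(S)[S] this is the principle $\mathbf{PPI}^+$ of Dow and Tall
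\cite{DT1}, which even gives a free sequence in (a). See also
\cite[Theorem 1.1]{DT2}, where they note that a simpler version of their
proof works for PFA. Under PFA, both parts were known earlier: (a) follows
from Todor\v{c}evi\'c's theorem that there are no S-spaces \cite{T1}, and
(b) is due to Balogh \cite{Ba}.
\medskip

The next lemma is a special case of \cite[Lemma 4.3]{DT3}. Its proof is a
weak diamond argument of the kind found in \cite{MS} and \cite{MHD},
carried out directly in the tree.

\begin{lemma}\label{souslin}
After forcing with $S$, every separable, locally compact, normal space is
$\w_1$-compact.
\end{lemma}

\begin{proof}
Suppose that $\{d_n:n\in\w\}$ is dense and that distinct points $x_\alpha$
$(\alpha<\w_1)$ form a closed discrete set. Choose open
$U_\alpha\ni x_\alpha$ with compact closure, and put
$A_\alpha=\{n:d_n\in U_\alpha\}$. For each $f:\w_1\to\w$ there is
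$g\in\w^\w$ such that
\[
f(\alpha)\le\sup g[A_\alpha]<\w\quad\text{for all }\alpha<\w_1. \tag{$*$}
\]
Indeed, Tietze's theorem gives a continuous $\varphi\ge0$ with
$\varphi(x_\alpha)=f(\alpha)$ for all $\alpha$. Since $\varphi$ is bounded
on $U_\alpha$ and $x_\alpha\in\ol{\{d_n:n\in A_\alpha\}}$, we can take
$g(n)=\lceil\varphi(d_n)\rceil$.

In the ground model, choose $\delta_\alpha\ge\alpha$ so that all nodes on
level $\delta_\alpha$ decide $A_\alpha$, and label the nodes on level
$\delta_\alpha+\w$ with distinct natural numbers. Let $f(\alpha)$ be the
label of the node where the generic branch meets level $\delta_\alpha+\w$.
As no reals are added, some node $s$ forces $(*)$ for this $f$ and some
ground model $g$. Take $\alpha$ above the height of $s$, and extend $s$ to
a node $t$ on level $\delta_\alpha$. Then $t$ decides $\sup g[A_\alpha]$ to
be some $m<\w$. But $t$ has infinitely many extensions on level
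$\delta_\alpha+\w$, and one of them forces $f(\alpha)>m$, a contradiction.
\end{proof}

All three cases of Theorem \ref{main} rest on the following lemma. Its
conclusion goes back to Ostaszewski \cite{O} in case (i), and essentially
to Szentmikl\'ossy \cite{Sz} and Todor\v{c}evi\'c (see
\cite[Section 4]{Ta}) in the others. The idea of deducing it from PID and
Theorem \ref{DT} appears, for manifolds, in \cite[Lemma 1.5]{DT1}.

\begin{lemma}\label{lind}
In each of the cases (i)--(iii), every separable, locally compact subspace
$Z$ of $X$ is hereditarily Lindel\"of.
\end{lemma}

\begin{proof}
First, $Z$ has countable spread. A discrete set $D\subset Z$ of size
$\aleph_1$ would be closed in $Z\sm(\ol D\sm D)$, which is open in $Z$ and
hence separable and locally compact. In cases (i) and (ii) this subspace is
$\w_1$-cwH, contradicting separability. In case (iii) it is normal,
contradicting Lemma \ref{souslin}.

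Open subspaces of $Z$ inherit the hypotheses, so it suffices to show that
$Z$ is Lindel\"of. If it is not, we can recursively choose points
$x_\alpha\in Z$ and continuous functions $f_\alpha:Z\to[0,1]$ with compact
support so that
\[
f_\alpha(x_\alpha)=1\quad\text{and}\quad f_\alpha(x_\beta)=0
\qquad(\alpha<\beta<\w_1).
\]

{\it Case (i).} Work in $Z$, and let $U_\alpha=\{z:f_\alpha(z)>1/2\}$. By
separability, uncountably many of the sets $h(x_\alpha,U_\alpha)$ share a
point. Passing to a subsequence, assume that all of them do. If
$\alpha<\beta$, then $x_\beta\notin U_\alpha$, so $x_\alpha\in U_\beta$ by
(M). Hence the open set $\{z:f_\alpha(z)<1/2<f_{\alpha+1}(z)\}$ contains
$x_{\alpha+1}$ and no other $x_\beta$. This contradicts countable spread.
\smallskip

{\it Cases (ii) and (iii).} The $f_\alpha$ are the coordinates of a
continuous map $f:Z+1\to[0,1]^{\w_1}$ with $f(\infty)=0$. The space
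$Z'=f[Z+1]\sm\{0\}$ is locally compact and has weight $\le\aleph_1$. It has
countable spread, since it lies in a continuous image of $Z$. By Theorem
\ref{weight} it is a countable union of sequentially compact subspaces, and
these are compact by Theorem \ref{DT}(a). Yet the cover of $Z'$ by the open
sets $\{y:y(\alpha)>0\}$ has no countable subcover, because those with
$\alpha<\beta$ all miss $f(x_\beta)$.
\end{proof}

In the proof that follows, the first paragraph is as in \cite{EN}. The use
of separable initial segments to get first countability has a precedent in
\cite[Lemma 2.6]{DT3}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lind}, countable subsets of $X$ have Lindel\"of closures. So
we may write $X=\bigcup_nY_n$ as in Lemma \ref{pid}. Let $A\subset Y_n$ be
countable. The point $\infty$ has countable character in $\ol A+1$ and is
not the limit of a sequence from $A$, so $\ol A$ is compact. Hence the sets
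\[
\bigcup\{\ol A: A\subset Y_n\text{ is countable}\}\qquad(n\in\w)
\]
are $\w$-bounded, and they cover $X$.

Now suppose that $X$ is not Lindel\"of, and fix a $Y_n$ that lies in no
$\sigma$-compact subset of $X$. By recursion on $\alpha<\w_1$, let
$K_\alpha$ be the compact set $\ol{\{x_\beta:\beta<\alpha\}}$, choose an
open $U_\alpha\supset K_\alpha$ with compact closure, and pick
$x_\alpha\in Y_n\sm\bigcup_{\beta\le\alpha}U_\beta$. Put
$W=\bigcup_{\alpha<\w_1}K_\alpha$.

Since $U_\alpha$ contains no $x_\beta$ with $\beta\ge\alpha$, we have
$W\cap U_\alpha=K_\alpha$. So the $K_\alpha$ form a strictly increasing
chain of compact open subsets of $W$, and $W$ is countably compact but not
compact. By Lemma \ref{lind} each $K_\alpha$ is hereditarily Lindel\"of,
and so, being compact, is first countable. Thus $W$ is first countable and
sequentially compact. It contains a copy of $\w_1$ by Theorem \ref{DT}(b)
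in cases (ii) and (iii), and by Lemma \ref{copy} below in case (i).
\end{proof}

It remains to prove the ZFC lemma that takes the place of the
Balogh--Rudin theorem. Its first step is a special case of a result of
Nyikos on hereditarily normal spaces (see \cite[Lemma 2.12]{DT3}), for
which (M) gives a quick proof.

\begin{lemma}\label{copy}
Suppose that a monotonically normal space $W$ is the union of a strictly
increasing chain of compact open sets
$K_\alpha=\ol{\{x_\beta:\beta<\alpha\}}$, $\alpha<\w_1$. Then $W$ contains
a copy of $\w_1$.
\end{lemma}

\begin{proof}
Define $\pi:W\to\w_1$ by $\pi(w)=\min\{\alpha:w\in K_\alpha\}$. This map is
continuous because each $\pi^{-1}[0,\alpha]=K_\alpha$ is clopen. It is
closed because $W$ is countably compact and $\w_1$ is first countable. Call
$C\subset W$ {\it large} if $C$ is closed and $\pi[C]$ is unbounded, hence
a club.
\medskip

\noindent{\it Step 1. Some large set $C$ does not contain two disjoint
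large sets.}

Otherwise, starting from $D_0=W$, choose disjoint large sets
$C_n,D_{n+1}\subset D_n$ for each $n$. The closed set $D=\bigcap_nD_n$
misses every $C_n$. For $\gamma$ in the club $\bigcap_n\pi[C_n]$, pick
$z^n_\gamma\in C_n\cap\pi^{-1}\{\gamma\}$, and let $y_\gamma$ be a cluster
point of $\langle z^n_\gamma:n\in\w\rangle$. Then
$y_\gamma\in D\cap K_\gamma$, and $z^n_\gamma\in h(y_\gamma,K_\gamma)$ for
some $n$. Fix one $n$ that works for all $\gamma$ in a set $\Gamma$ of
order type $\w$.

Let $z\in C_n$ be a cluster point of
$\langle z^n_\gamma:\gamma\in\Gamma\rangle$, so that $\pi(z)=\sup\Gamma$.
For some $\gamma\in\Gamma$, the set $h(z,W\sm D)$ contains $z^n_\gamma$ and
therefore meets $h(y_\gamma,K_\gamma)$. But $z\notin K_\gamma$ and
$y_\gamma\notin W\sm D$, contrary to (M).
\medskip

\noindent{\it Step 2. For such a $C$, the set
$T=\{\delta:|C\cap\pi^{-1}\{\delta\}|\ge2\}$ is nonstationary.}

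For $\delta\in T$, take distinct points
$p^0_\delta,p^1_\delta\in C\cap\pi^{-1}\{\delta\}$, and open neighborhoods
$V^0_\delta,V^1_\delta\subset K_\delta$ of them with disjoint closures.
Each $h(p^i_\delta,V^i_\delta)$ contains some $x_\beta$ with
$\beta<\delta$. If $T$ is stationary, pressing down twice gives a
stationary $T'\subset T$ such that, for each $i<2$, the sets
$h(p^i_\delta,V^i_\delta)$ with $\delta\in T'$ share a point.

For $\gamma<\delta$ in $T'$ we have $p^i_\delta\notin V^i_\gamma$, so
$p^i_\gamma\in V^i_\delta$ by (M). Let
$P^i=\ol{\{p^i_\gamma:\gamma\in T'\}}$. Since $K_\delta$ is open and
contains no $p^i_\gamma$ with $\gamma>\delta$, it follows that
$P^i\cap K_\delta\subset\ol{V^i_\delta}$ for all $\delta\in T'$. So $P^0$
and $P^1$ are disjoint large subsets of $C$, a contradiction.
\medskip

Finally, take a club $E\subset\pi[C]\sm T$. Then $\pi$ restricts to a
closed continuous bijection from $C\cap\pi^{-1}[E]$ onto $E$, and $E$ is
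homeomorphic to $\w_1$.
\end{proof}

\section{A monotonically normal example under $\clubsuit$}\label{club}

For completeness, we include the other half of the independence results
for Question \ref{q}. The construction is that of \cite[Section 4]{NZ}, in
lighter notation. The axiom $\clubsuit$ provides cofinal sets
$L_\alpha\subset\alpha$ of order type $\w$, for limit $\alpha<\w_1$, such
that each uncountable subset of $\w_1$ contains one of them.

\begin{thm}[\cite{NZ}]
Under $\clubsuit$, some monotonically normal, locally compact,
$\w_1$-compact space of cardinality $\aleph_1$ fails to be
$\sigma$-countably compact.
\end{thm}

\begin{proof}
We choose $B_\alpha\subset\alpha$ for $\alpha<\w_1$ so that
\begin{enumerate}
\item $B_\alpha\cap\beta$ and $B_\beta$ differ by a finite set whenever
$\beta<\alpha$;
\item $L_\alpha\cap B_\alpha$ and $L_\alpha\sm B_\alpha$ are infinite for
limit $\alpha$.
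\end{enumerate}
Let $B_0=\emptyset$ and $B_{\alpha+1}=B_\alpha$. At a limit $\alpha$, take
$0=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. The set
$\bigcup_n(B_{\alpha_{n+1}}\sm\alpha_n)$ satisfies (1), and it still does
after we alter it on $L_\alpha$ to get (2).

Let $X$ consist of $\w_1$ and new isolated points $d_\xi$ $(\xi<\w_1)$. The
basic neighborhoods of $\alpha$ are
\[
N(\eta,\alpha)=(\eta,\alpha]\cup\{d_\xi:\xi\in B_\alpha,\ \xi>\eta\}
\qquad(-1\le\eta<\alpha).
\]
By (1) these sets are open, and the topology is Hausdorff. Again by (1), a
sequence in $N(\eta,\alpha)$ with strictly increasing indices converges to
the supremum of the indices. So these countable sets are compact.

Let $h(d_\xi,U)=\{d_\xi\}$, and let $h(\alpha,U)$ be a basic neighborhood
of $\alpha$ inside $U$. If $\alpha\le\beta$ and $N(\eta,\alpha)$ meets
$N(\zeta,\beta)$, then $\zeta<\alpha$, so $\alpha\in N(\zeta,\beta)$. This
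gives (M).

An uncountable subset of $X$ either has infinite intersection with $\w_1$
or contains some $\{d_\xi:\xi\in L_\alpha\}$. Either way it has an
accumulation point. Finally, in any countable cover of $X$, some member
contains a set $\{d_\xi:\xi\in L_\alpha\sm B_\alpha\}$. This infinite set
meets each basic neighborhood in a finite set, so that member is not
countably compact.
\end{proof}

\end{document}
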